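\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rhobw}{\rho_{\sf Bw}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the bounds on the thresholds\\ for sensitive and Blackwell optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allamigeon, Gaubert, Grand-Cl\'ement and Katz recently bounded the Blackwell and $d$-sensitive thresholds of perfect-information stochastic games. Their main tool is a family of integer polynomials of small degree and height, which they analyze with the matrix forest theorem. We give a short elementary proof of their estimates. Each polynomial comes from a single determinant, and expanding it by multilinearity gives terms that are either zero or a difference of two rewards times a monomial. Integrality, degree and height are all read off from this expansion. The proof also sharpens the thresholds: for $n$ states, rewards bounded by $W$ and transition denominator $M$, the inverse of the Blackwell interest rate is at most $(2W+1)M(M+1)^{n+1}$, whereas the earlier bound is of order $WM^{n-1}2^n/\sqrt n$.
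\end{abstract}

\section{Introduction.}
We consider finite zero-sum stochastic games~\cite{Sha53} in which every state belongs to one of the two players. When the interest rate $\rho$ is small enough, every discount optimal pair of policies is \emph{Blackwell optimal}, that is, optimal for all sufficiently small rates~\cite{Bla62,LL69}. It then also meets the \emph{$d$-sensitive} criteria of Veinott~\cite{Vei69}, which include mean-payoff optimality ($d=-1$) and bias optimality ($d=0$). The thresholds $\rhobw$ and $\rho_d$ are the rates below which these conclusions hold. A lower bound on them tells us which discounted game to solve in order to obtain farsighted policies.

Such bounds have been obtained by separating the roots of integer polynomials~\cite{AM09,GP23,GGK25}. The best ones we know for general games are due to Allamigeon, Gaubert, Grand-Cl\'ement and Katz~\cite{AGGK26}. Suppose that there are $n$ states, that the rewards are integers bounded by $W$, and that the transition probabilities have denominator $M$. They show that it is enough to compare policies differing at one state, and that this can be done with polynomials of degree at most $n-1$ and height at most $2WM^{n-1}\binom{n+1}{\lfloor (n+1)/2\rfloor}$. They deduce
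\begin{equation}\label{eq:known}
\frac1{\rhobw}\le 4WM^{n-1}\binom{n+1}{\lfloor (n+1)/2\rfloor},
\qquad
\frac1{\rho_d}\le 4WM^{n-1}\binom{n+1}{\min\{d+\Lambda+2,\lfloor (n+1)/2\rfloor\}},
\end{equation}
where $\Lambda$ is a parameter of the recurrence structure, recalled in Section~\ref{sec:sens}. Their proof relies on the matrix forest theorem, a rank analysis of adjugate matrices, and Laurent expansions of resolvents and value functions.

This paper proves the same statements without these tools. The {\bf main contributions} are the following.
\begin{enumerate}
\item {\bf One expansion for degree and height.} Two policies differing at one state are compared by a determinant of order at most $n+1$. Each of its rows is a sum of $M+1$ very sparse rows, and each determinant made of such rows contributes at most $2W$ to a single coefficient. Counting these determinants proves the degree and height bounds (Theorem~\ref{th:family}).
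\item {\bf One argument for all thresholds.} A single switching lemma shows that every finite threshold is a root of one of these polynomials. Both inequalities in~\eqref{eq:known} follow in a few lines (Theorems~\ref{th:bw} and~\ref{th:sens}).
\item {\bf A sharper bound.} The expansion shows that the coefficient of $\rho^k$ is divisible by $M^k$. For $M\ge2$, this improves the first inequality in~\eqref{eq:known} by a factor exponential in $n$. It follows that its binomial factor cannot be attained, which settles for $M\geq2$ a question raised in~\cite{AGGK26}.
\end{enumerate}
No result of~\cite{AGGK26} is used in the proofs. Section~\ref{sec:discussion} identifies the ideas that are borrowed from that paper and from others.

{\bf Outline.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:family} constructs the polynomials and relates them to the thresholds. Sections~\ref{sec:bw} and~\ref{sec:sens} bound $\rhobw$ and $\rho_d$, and Section~\ref{sec:discussion} compares the argument with earlier work.

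\section{Preliminaries.}\label{sec:prelim}
\subsection{Markov decision processes.}
A Markov decision process (MDP) has states $1,\dots,n$ and finitely many actions in each state. An action carries a reward and a distribution of the next state. We follow the conventions of~\cite{AGGK26}: the controller minimizes, policies are stationary and deterministic, and the data satisfy the next assumption.

\begin{assumption}\label{ass}
There are positive integers $W$ and $M$ such that every reward is an integer in $[-W,W]$ and every transition probability is a multiple of $1/M$.
\end{assumption}

A policy $\sigma$ has a transition matrix $P^\sigma$ and a reward vector $r^\sigma$. For an interest rate $\rho>0$, that is, a discount factor $1/(1+\rho)$, its resolvent and value are
\begin{equation}\label{eq:resolvent}
R^\sigma(\rho)=\bigl((1+\rho)I-P^\sigma\bigr)^{-1}=\sum_{k\ge0}\frac{(P^\sigma)^k}{(1+\rho)^{k+1}},
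\qquad v^\sigma_\rho=R^\sigma(\rho)\,r^\sigma .
\end{equation}
In particular $R^\sigma_{ii}(\rho)>0$, and $v^\sigma_\rho$ is a rational function of $\rho$ without positive poles. Vector inequalities and limits are taken entrywise.

\begin{definition}
A policy $\sigma^*$ is \emph{discount optimal at $\rho$} if $v^{\sigma^*}_\rho\le v^\sigma_\rho$ for all $\sigma$. It is \emph{Blackwell optimal} if this holds for all sufficiently small $\rho>0$. For an integer $d\ge-1$, it is \emph{$d$-sensitive optimal} if $\liminf_{\rho\to0^+}\rho^{-d}(v^\sigma_\rho-v^{\sigma^*}_\rho)\ge0$ for all $\sigma$.
\end{definition}

A discount optimal policy exists at every $\rho>0$~\cite{Sha53,Put94}. Blackwell optimality clearly implies $d$-sensitive optimality for every $d$, and we treat it as the case $d=\infty$.

\begin{definition}
For $d\in\{-1,0,1,\dots,\infty\}$, the \emph{threshold} $\rho_d$ is the infimum of the rates $\rho>0$ at which some policy is discount optimal without being $d$-sensitive optimal. We write $\rhobw=\rho_\infty$.
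\end{definition}

The corresponding threshold on the discount factor is $1/(1+\rho_d)$. We use the conventions $\inf\emptyset=\infty$, $1/\infty=0$ and $\max\emptyset=0$.

\subsection{Games.}
In a perfect-information game $\Gamma$, the states are divided between the players Min and Max. Freezing a policy of Max gives an MDP, and so does freezing a policy of Min and negating the rewards. These finitely many \emph{induced} MDPs inherit Assumption~\ref{ass} from $\Gamma$.

The usual saddle-point definitions say that a pair of policies is optimal, in any of the above senses, when each of its members is optimal in that sense in the MDP induced by the other. Thresholds are defined as before, with pairs in place of policies. If a pair is discount optimal at $\rho$ but not $d$-sensitive optimal, the same is true of one of its members. Therefore
\begin{equation}\label{eq:games}
\rho_d(\Gamma)\ \ge\ \min\{\rho_d(\cM)\mid \cM\text{ is induced by }\Gamma\},
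\end{equation}
and it is enough to bound the thresholds of MDPs.

\section{Reduced families of comparison polynomials.}\label{sec:family}
\subsection{Main results.}
We use the terminology of~\cite{AGGK26}. The \emph{height} of a polynomial is the largest absolute value of its coefficients.

\begin{definition}
Two policies $\sigma,\sigma'$ are \emph{adjacent at $i$} if they differ at state $i$ and nowhere else. A \emph{comparison polynomial} for such an ordered pair is a polynomial $\Delta\in\Z[\rho]$ such that, for all $\rho>0$,
\[
\Delta(\rho)\ge0\iff (v^\sigma_\rho-v^{\sigma'}_\rho)_i\ge0 .
\]
A \emph{reduced family} is a choice of one comparison polynomial for each ordered pair of adjacent policies.
\end{definition}

The next two theorems contain Theorems~3.7 and~3.6 of~\cite{AGGK26}, respectively.

\begin{theorem}\label{th:family}
Every MDP satisfying Assumption~\ref{ass} has a reduced family whose members are of the form
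\begin{equation}\label{eq:coef}
\Delta(\rho)=\sum_{k=0}^{n-1}b_k\rho^k,\qquad b_k\in M^k\Z,\qquad |b_k|\le 2WM^{n-1}\binom{n+1}{k+2}.
\end{equation}
In particular, they have degree at most $n-1$ and height at most $2WM^{n-1}\binom{n+1}{\lfloor (n+1)/2\rfloor}$.
\end{theorem}

\begin{theorem}\label{th:root}
If an MDP has $\rhobw<\infty$, then every reduced family contains a nonzero polynomial of which $\rhobw$ is a positive root.
\end{theorem}

\subsection{The comparison determinant.}\label{sec:det}
Let $\sigma,\sigma'$ be adjacent at $i$. Let $T$ consist of $i$ and the states reachable from $i$ using the actions of these two policies, and put $m=|T|\le n$. We write $e_s$ for the unit row vector of a state $s\in T$.

To an action at $s$, with reward $w$ and transition vector $p$ supported in $T$, attach the row
\begin{equation}\label{eq:row}
\bigl((x+M)e_s-Mp,\ \ w\bigr),
\end{equation}
where $x$ is an indeterminate. List the rows of the $m$ actions of $\sigma'$ in $T$, followed by the row of the action of $\sigma$ at $i$. This gives a square matrix of order $m+1$, and we set
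\[
F(x)=\det\begin{pmatrix}A&r^{\sigma'}_T\\ a&r^\sigma_i\end{pmatrix},\qquad D(x)=\det A .
\]
Here $A=(x+M)I-MP^{\sigma'}_T$ and $a=(x+M)e_i-MP^\sigma_i$, the subscript $T$ denotes restriction to $T$, and $P^\sigma_i$ is the $i$-th row of $P^\sigma$.

\begin{lemma}\label{lem:diff}
For every $\rho>0$ we have $D(M\rho)>0$ and, for every state $h$,
\begin{equation}\label{eq:diff}
(v^\sigma_\rho-v^{\sigma'}_\rho)_h=\frac{F(M\rho)}{D(M\rho)}\,R^\sigma_{hi}(\rho).
\end{equation}
\end{lemma}
\begin{proof}
Put $x=M\rho$. Since $P^{\sigma'}_T$ is stochastic, $A=M((1+\rho)I-P^{\sigma'}_T)$ is invertible. So the monic polynomial $D$ has no positive root, and it is positive on $(0,\infty)$. As $\sigma'$ never leaves $T$, we have $A^{-1}r^{\sigma'}_T=(v^{\sigma'}_\rho)_T/M$. The Schur complement formula now gives
\[
\frac{F(x)}{D(x)}=r^\sigma_i-aA^{-1}r^{\sigma'}_T=\Bigl(r^\sigma-\bigl((1+\rho)I-P^\sigma\bigr)v^{\sigma'}_\rho\Bigr)_i .
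\]
The other entries of the vector on the right vanish, because $\sigma$ and $\sigma'$ agree outside $i$. Multiplying this vector by $R^\sigma(\rho)$ gives $v^\sigma_\rho-v^{\sigma'}_\rho$, which proves~\eqref{eq:diff}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:family}.}
Call $(xe_s,w)$ a \emph{reward row} and $(e_s-e_t,0)$ an \emph{edge row}, where $s=t$ is allowed.

\begin{lemma}\label{lem:sparse}
Consider a square matrix with $m\ge1$ columns indexed by states and one last column. Suppose that it has $\ell$ reward rows and that its other rows are edge rows. Then either its determinant is zero, or $\ell\ge2$ and the determinant is $\pm(w-w')x^{\ell-1}$, where $w,w'$ are the last entries of two reward rows.
\end{lemma}
\begin{proof}
We use induction on the number of edge rows. If there is none, then $\ell=m+1$, so two of the rows are $(xe_s,w)$ and $(xe_s,w')$ with the same $s$. Subtract one from the other and expand along the resulting row $(0,w-w')$. The rows of the remaining minor are unit vectors multiplied by $x$, so this minor is $0$ or $\pm x^m$.

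Otherwise, take an edge row $(e_s-e_t,0)$. If $s=t$, the determinant is zero. If $s\ne t$, add column $s$ to column $t$ and expand along this row, which has become $(e_s,0)$. The remaining minor consists of the other rows with $s$ renamed as $t$. It has $m-1\geq1$ state columns, one edge row fewer, and $\ell$ reward rows with unchanged last entries. The induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}]
In~\eqref{eq:row}, the vector $Mp$ has nonnegative integer entries with sum $M$. Hence $Mp=e_{t_1}+\dots+e_{t_M}$ for some states $t_1,\dots,t_M\in T$, and the row~\eqref{eq:row} equals
\[
(xe_s,w)+(e_s-e_{t_1},0)+\dots+(e_s-e_{t_M},0).
\]
Expand $F$ by multilinearity in its $m+1$ rows. Of the resulting determinants, exactly $\binom{m+1}{k+2}M^{m-1-k}$ have $k+2$ reward rows. By Lemma~\ref{lem:sparse}, each of these is $x^{k+1}$ times an integer of absolute value at most $2W$, and those with fewer than two reward rows vanish. Thus
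\[
F(x)=x\sum_{k=0}^{m-1}c_kx^k,\qquad c_k\in\Z,\qquad |c_k|\le 2W\binom{m+1}{k+2}M^{m-1-k}.
\]
Since $m\le n$, the polynomial
\begin{equation}\label{eq:Delta}
\Delta(\rho)=\frac{F(M\rho)}{M\rho}=\sum_{k=0}^{m-1}c_kM^k\rho^k
\end{equation}
satisfies~\eqref{eq:coef}. It is a comparison polynomial by~\eqref{eq:diff} with $h=i$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:root}.}
The following switching lemma serves for all the thresholds.

\begin{lemma}\label{lem:switch}
Let $d\in\{-1,0,1,\dots,\infty\}$. Every MDP has $\rho_d>0$. If $\rho_d<\infty$, there are two adjacent policies, both discount optimal at $\rho_d$, exactly one of which is $d$-sensitive optimal.
\end{lemma}
\begin{proof}
The finitely many rational functions $(v^\sigma_\rho-v^{\sigma'}_\rho)_h$ all have constant sign on some interval $(0,\eta)$. A policy that is discount optimal at one point of this interval is therefore Blackwell optimal, and so $\rho_d\ge\eta$.

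Suppose that $\rho_d<\infty$, and call a policy \emph{good} if it is $d$-sensitive optimal and \emph{bad} otherwise. For each policy, the rates at which it is discount optimal form a closed subset of $(0,\infty)$. The union of these sets over the good policies contains $(0,\rho_d)$, and their union over the bad policies has infimum $\rho_d$. Both unions are finite, hence closed. So some good policy and some bad policy are discount optimal at $\rho_d$, with a common value $v$.

Turn the first into the second, one state at a time. Every intermediate policy $\pi$ satisfies $(1+\rho_d)v=r^\pi+P^\pi v$, because each row of this system holds for one of the two original policies. So $\pi$ also has value $v$ and is discount optimal at $\rho_d$. Some step leads from a good policy to a bad one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:root}]
Take $\sigma,\sigma'$ from Lemma~\ref{lem:switch} with $d=\infty$, adjacent at $i$, and let $f(\rho)=(v^\sigma_\rho-v^{\sigma'}_\rho)_i$. Then $f(\rhobw)=0$. Only one of the two policies is Blackwell optimal, so their value functions are not identical, and $f\not\equiv0$ by~\eqref{eq:diff}. Exchanging $\sigma$ and $\sigma'$ if necessary, we may assume that $f<0$ just to the right of $\rhobw$. Any comparison polynomial for $(\sigma,\sigma')$ is negative there and nonnegative at $\rhobw$. It is therefore nonzero and vanishes at $\rhobw$.
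\end{proof}

\section{Bounds on the Blackwell threshold.}\label{sec:bw}
\subsection{Root separation.}
For $0\le j\le n-2$, put
\[
K_j=M^{n-1-j}\binom{n+1}{j+3}.
\]
The next lemma is Cauchy's geometric series argument, applied to~\eqref{eq:coef}.

\begin{lemma}\label{lem:cauchy}
Let $\Delta\ne0$ satisfy~\eqref{eq:coef}, and let $j$ be the least index with $b_j\ne0$. If $\Delta$ has a root $\rho>0$, then $j\le n-2$ and $1/\rho\le(2W+1)K_j$.
\end{lemma}
\begin{proof}
A monomial has no positive root, so $j\le n-2$. For $j+3\le l\le n$ we have
\[
\binom{n+1}{l+1}\Big/\binom{n+1}{l}=\frac{n+1-l}{l+1}\le n-2-j\le\binom{n+1}{n-2-j}\le K_j .
\]
Hence~\eqref{eq:coef} gives $|b_{j+s}|\le2WM^jK_j^s$ for all $s\ge1$. It also gives $|b_j|\ge M^j$. If $q=K_j\rho$ were smaller than $1/(2W+1)$, we would obtain the contradiction
\[
M^j\le|b_j|=\Bigl|\sum_{s\ge1}b_{j+s}\rho^s\Bigr|\le 2WM^j\frac{q}{1-q}<M^j .\qedhere
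\]
\end{proof}

\subsection{Lower bound on $\rhobw$.}
\begin{theorem}\label{th:bw}
Every perfect-information game satisfying Assumption~\ref{ass} has
\[
\frac1{\rhobw}\le(2W+1)\max_{0\le j\le n-2}K_j
\le(2W+1)\min\left\{M^{n-1}\binom{n+1}{\lfloor (n+1)/2\rfloor},\ M(M+1)^{n+1}\right\}.
\]
\end{theorem}
\begin{proof}
By~\eqref{eq:games} we may consider an MDP, and we may assume that $\rhobw<\infty$. By Theorems~\ref{th:family} and~\ref{th:root}, $\rhobw$ is a positive root of a nonzero polynomial satisfying~\eqref{eq:coef}. Lemma~\ref{lem:cauchy} gives the first inequality. For the second, note that the central binomial coefficient is the largest, and that $K_j/M$ is a term in the binomial expansion of $(M+1)^{n+1}$.
\end{proof}

Since $2W+1\le4W$, this contains the first inequality in~\eqref{eq:known}, which is Theorem~4.6 of~\cite{AGGK26}.

\section{Bounds for the $d$-sensitive thresholds.}\label{sec:sens}
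Let $\sigma,\sigma'$ be adjacent at $i$, and let $T$ be as in Section~\ref{sec:det}. Put $\epsilon=1$ if $i$ is recurrent under $P^\sigma$, and $\epsilon=0$ otherwise. Let $\lambda$ be the number of recurrent classes of $P^{\sigma'}_T$. These are the classes of $P^{\sigma'}$ that can be reached from $i$ or from a successor of $i$ under $\sigma$. As in~\cite{AGGK26}, the parameter $\Lambda$ of a game is the maximum of $\epsilon+\lambda$ over all ordered pairs of adjacent policies in all induced MDPs.

The next theorem contains the second inequality in~\eqref{eq:known}, which is Theorem~5.12 of~\cite{AGGK26}.

\begin{theorem}\label{th:sens}
For every integer $d\ge-1$, every perfect-information game satisfying Assumption~\ref{ass} has
\[
\frac1{\rho_d}\le(2W+1)\max_{0\le j\le\min\{n-2,\,d+\Lambda-1\}}K_j
\le(2W+1)M^{n-1}\binom{n+1}{\min\{d+\Lambda+2,\lfloor (n+1)/2\rfloor\}} .
\]
\end{theorem}
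\begin{proof}
By~\eqref{eq:games} we may consider an induced MDP with $\rho_d<\infty$. Take $\sigma,\sigma'$ from Lemma~\ref{lem:switch}, adjacent at $i$, and let $\Delta$ be their polynomial~\eqref{eq:Delta}. Their values agree at $\rho_d$ but are not identical. By~\eqref{eq:diff}, we have $\Delta(\rho_d)=0$ and $\Delta\ne0$. Let $j$ be the least index with $b_j\neq0$. We estimate the three factors of~\eqref{eq:diff} as $\rho\to0^+$.
\begin{itemize}
\item We have $F(M\rho)=M\rho\,\Delta(\rho)=O(\rho^{j+1})$.
\item We have $1/D(M\rho)=O(\rho^{-\lambda})$, because the algebraic multiplicity of the eigenvalue $1$ of a stochastic matrix equals its number of recurrent classes~\cite[Appendix~A]{Put94}.
\item We have $R^\sigma_{hi}(\rho)=O(\rho^{-\epsilon})$. Indeed, the series in~\eqref{eq:resolvent} bounds this entry by $1/\rho$. It also bounds it by the expected number of visits to $i$ from $h$, which is finite if $i$ is transient.
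\end{itemize}
Consequently $v^\sigma_\rho-v^{\sigma'}_\rho=O(\rho^{\,j+1-\Lambda})$. If $j\ge d+\Lambda$, then $\rho^{-d}(v^\sigma_\rho-v^{\sigma'}_\rho)\to0$, so either both policies are $d$-sensitive optimal or neither is. This contradicts their choice. Thus $j\le d+\Lambda-1$, and Lemma~\ref{lem:cauchy} gives the first inequality. The second follows from the unimodality of the binomial coefficients.
\end{proof}

\section{Discussion.}\label{sec:discussion}
\paragraph{Comparison with the earlier proof.}
Several ingredients come from~\cite{AGGK26}: the restriction to adjacent policies, the set $T$, the parameters $\epsilon$ and $\lambda$, and the use of Cauchy's bound. The state-by-state change in Lemma~\ref{lem:switch} is taken from the proof of their Theorem~5.10. The polynomial~\eqref{eq:Delta} is the one they use for the $d$-sensitive thresholds. The ratio $F/D$ is the usual reduced cost, which they call Veinott's comparison vector, and~\eqref{eq:diff} is a case of the classical performance difference identity.

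The difference lies in the analysis of this polynomial. In~\cite{AGGK26}, the characteristic polynomial and the numerators of the values are bounded separately through the forest formulas of~\cite{CA02}. The bounds are then recombined with Pascal's identity, and a separate argument shows divisibility by $\rho$. Here the polynomial is kept as one determinant. The factor $2W$ bounds a difference of two rewards, and $\binom{n+1}{k+2}$ counts the choices of reward rows. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\caption{Tools used at each step of the proof.}\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
Step & In \cite{AGGK26} & In this paper\\
\midrule
Divisibility by $\rho$ & rank and kernel analysis of an adjugate & Lemma~\ref{lem:sparse}\\
Degree and height & matrix forest theorem, counting of forests & Lemma~\ref{lem:sparse}\\
Blackwell threshold is a root & Veinott's optimality criterion & Lemma~\ref{lem:switch}\\
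$d$-sensitive threshold & Laurent series, lexicographic order, Ces\`aro limit & Lemma~\ref{lem:switch} and~\eqref{eq:diff}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related techniques.}
Lemma~\ref{lem:sparse} is a variant, with one extra column, of Poincar\'e's observation that incidence matrices of digraphs are totally unimodular; see~\cite[Chapter~19]{Sch86}. Expanding Laplacian determinants and contracting edges are standard in proofs of matrix-tree theorems; see for instance~\cite{Bol98,KL20}. We need only the size of each term, so we never determine its sign or whether it vanishes. The multilinearity of Cramer determinants is used for stochastic games in~\cite{AO19}. Tree formulas were used in~\cite{Sko21} to obtain optimal bounds on the denominators of stationary distributions.

\paragraph{The gap with the known examples.}
Theorem~4.8 of~\cite{AGGK26} gives MDPs with $1/\rhobw\ge(2W-1)M^{n-1}$, and the authors ask whether a further factor of order $\binom n{\lfloor n/2\rfloor}$ can be achieved. For $M\ge2$ it cannot. In that case
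\[
K_j\le M^{n-1}2^{-j}\binom{n+1}{j+3}\le 8M^{n-1}(3/2)^{n+1},
\]
so Theorem~\ref{th:bw} leaves room for a factor of at most $O((3/2)^n)$. Moreover, $K_{j+1}/K_j=(n-2-j)/((j+4)M)$. When $M\ge(n-2)/4$, the maximum in Theorem~\ref{th:bw} is therefore attained at $j=0$, and
\[
\frac1{\rhobw}\le(2W+1)M^{n-1}\binom{n+1}{3}.
\]
In this range the examples of~\cite{AGGK26} are optimal up to a factor $O(n^3)$.

\paragraph{Scope.}
We have not revisited the explicit examples of~\cite{AGGK26}, including the one showing that the degree and height bounds are essentially tight. Nor have we revisited its estimates based on Mahler measures and multiplicities, which are stronger for deterministic games with small rewards. These results are not needed for~\eqref{eq:known}.

\section{Conclusion.}
The degree and height bounds for reduced families follow from one multilinear expansion of one determinant. Together with a switching lemma and a geometric series, this recovers the general bounds on the Blackwell and $d$-sensitive thresholds and improves them. For fixed $M\ge2$ and $W$, the worst-case exponential growth rate of $1/\rhobw$ in $n$ lies between $M$ and $M+1$. We leave its exact value open.

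\end{document}
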